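\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{background}[theorem]{Background}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lla}{\langle\hspace{-0.3ex}\langle}
\newcommand{\rra}{\rangle\hspace{-0.3ex}\rangle}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[$P$-adic splittings from the big quantum connection]{$P$-adic splittings from powers of\\ the big quantum connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

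\begin{abstract}
Seidel proved that idempotents in the quantum cohomology of a monotone symplectic manifold split the quantum connection, over a ring of $p$-adic series with logarithmically decaying coefficients. We give a short proof, in which the projections are limits of powers of a covariant derivative, and the decay comes from a dimension count. The same count shows that their radius of convergence is at least $p^{1/(p-1)}$.
\end{abstract}

\maketitle

\section{Overview}

\subsection{The splitting theorem}
Fix a closed connected monotone symplectic manifold $M$ of dimension $2d>0$, a prime $p$ for which $H^*(M;\bZ)$ has no $p$-torsion, and the ring of integers $R$ of a finite extension of $\bQ_p$. Put $H = H^*(M;R)$. With variables $q$ and $t$ of degree $2$, we have the small quantum product $\ast_q$ on $H[q^{\pm 1}]$, and the quantum connection
\begin{equation}
\nabla = tq\partial_q + c_1(M) \ast_q
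\end{equation}
on the graded completion $H[q^{\pm 1}][[t]]$. Inside that completion lies $H[q^{\pm 1}]\lla t \rra$. A homogeneous series belongs to it if there are $\alpha,\beta$ such that its reduction mod $p^m$ has $t$-degree at most $\alpha p^m + \beta$, for every $m$. Suppose that we are given degree zero classes $e_1,\dots,e_r \in H[q^{\pm 1}]$ with
\begin{equation} \label{eq:idempotents}
e_1 + \cdots + e_r = 1, \qquad e_i \ast_q e_i = e_i, \qquad e_i \ast_q e_{i'} = 0 \;\text{ for } i \neq i'.
\end{equation}

\begin{theorem}[Seidel {\cite[Theorem 1.8]{seidel}}] \label{th:seidel}
The classes \eqref{eq:idempotents} determine a canonical $\nabla$-invariant splitting of the graded module $H[q^{\pm 1}]\lla t \rra$, which at $t = 0$ becomes $\bigoplus_i e_i \ast_q H[q^{\pm 1}]$.
\end{theorem}

The purpose of this paper is to give a simpler proof.

\subsection{Earlier work}

\begin{background} \label{bg:seidel}
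The proof in \cite{seidel} extends the quantum Steenrod operations of \cite{fukaya, wilkins, seidel-wilkins} to the groups $\bZ/p^m$. The operations are built at chain level, from spheres with marked points at the roots of unity. Three relations between them are then needed: a composition law, covariant constancy, and compatibility of $m$ with $m+1$. Each rests on its own equivariant degeneration and gluing argument. The projections arise as an inverse limit over $m$.
\end{background}

\begin{background}
Over a field of characteristic zero, splitting the \emph{big} quantum connection along a spectral decomposition is a familiar technique; see \cite[Section 3]{hyzz}. Our Section \ref{sec:projections} is a variant in which no denominators occur.
\end{background}

\begin{background}
In characteristic $p$, the $p$-curvature of the quantum connection in a divisor direction is a quantum Steenrod operation. This was conjectured by Etingof and Lee, and proved in \cite[Proposition 1.7]{pomerleano-seidel} for $c_1(M)$ and in \cite{rezchikov} for all integral divisor classes. We also take $p$-th powers of covariant derivatives, but those results are not used.
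\end{background}

\subsection{A formula for the projections}
Let $\cM_n$ be the Deligne-Mumford space of genus zero curves with marked points $z_0,z_1,\dots,z_n,z_\infty$, and $\psi \in H^2(\cM_n;\bZ)$ the class of the cotangent line at $z_\infty$. For $\gamma \in H^*(\cM_n;\bZ)$ and even classes $a_1,\dots,a_n$, the ordinary Gromov-Witten invariants define an endomorphism $\Omega_\gamma(a_1,\dots,a_n)$ of $H[q^{\pm 1}]$, by
\begin{equation} \label{eq:omega}
\int_M \big(\Omega_\gamma(a_1,\dots,a_n)\,x\big) \smile y = \sum_A q^{c_1(A)}\, \mathit{GW}_A(x,a_1,\dots,a_n,y;\gamma).
\end{equation}

\begin{theorem} \label{th:main}
For each $e = e_i$, the limit
\begin{equation} \label{eq:formula}
E_i = \lim_{n = p^l,\; l \to \infty} \;\; \sum_{k=0}^{n-1} t^k\, \Omega_{\psi^{n-1-k}}(\underbrace{e,\dots,e}_{n})
\end{equation}
exists $p$-adically, coefficient by coefficient.

(i) The $E_i$ are mutually orthogonal degree zero projections on $H[q^{\pm 1}][[t]]$, with sum $1$. They commute with $\nabla$, and reduce to $e_i \ast_q$ at $t = 0$.

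(ii) For $x \in H$, the coefficient of $q^{-j}$ in $E_i x$ is divisible by $p^{\delta(j)}$, where
\begin{equation} \label{eq:delta}
\delta(j) = \sum_{l \geq 1} \max\big(0, \lceil j/p^l \rceil - d\big).
\end{equation}
\end{theorem}

Theorem \ref{th:seidel} is an immediate consequence (Section \ref{subsec:end}). In fact (ii) says more. Since $\delta(j) = j/(p-1) - O(\log j)$, the entries of $E_i$, as series in $\tau = t/q$, have $p$-adic radius of convergence at least $p^{1/(p-1)}$. Whether such overconvergence holds in general was asked in \cite[Section 1.3]{seidel}.

\begin{example}
Our argument uses monotonicity only on spheres, so it applies to the one-point blowup of $T^4$. By \cite[Example 1.13]{seidel}, the projection associated to the exceptional curve has
\[
\int_M E(1) = \pm q^{-2} \Big(\sum_k (-1)^k k!\,\tau^k\Big)\Big(\sum_k k!\,\tau^k\Big) = \pm \sum_{j \geq 2 \text{ even}} \frac{2\,(j-1)!}{j}\, t^{j-2} q^{-j}.
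\]
For $j = 2p^l$, the coefficient has valuation exactly $\delta(j)$.
\end{example}

\begin{remark}
For the projections, we obtain the constants $\alpha = \beta = d$. In \cite[Remark 1.9]{seidel}, $\alpha$ is the pole order of $e_i$, which can give a better bound than (ii) for small $m$. The two splittings agree in the cases where uniqueness is known \cite[Section 1.2]{seidel}; we do not compare them in general.
\end{remark}

\subsection{Idea of the proof}
Let $D$ be the big quantum connection in the direction of $e$. To leading order $D$ is the projection $e \ast_q$, so the powers $D^{p^l}$ converge to a projection, as in the construction of Teichm\"uller representatives. This gives \eqref{eq:formula} and part (i) by pure algebra.

What remains is to show that a certain Gromov-Witten invariant is divisible by a power of $p$. For that we borrow from \cite{seidel} the sphere with marked points at the $n$-th roots of unity, and the use of equivariant families of perturbations. However, the only thing we prove about this sphere is that a moduli space is \emph{empty}. Roughly speaking, a solution which contributes to $q^{-j}$ and has a symmetry of order $p^l$ descends to a moduli space of complex dimension at most $d - j/p^l$. These numbers add up to \eqref{eq:delta}.

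Thus no chain level operations are constructed, and none of the three relations from Background \ref{bg:seidel} is needed. Beyond the ordinary Gromov-Witten axioms, the analysis consists of transversality and Gromov compactness, with no gluing.

\section{The projections} \label{sec:projections}

\subsection{Gromov-Witten invariants}
For $\emptyset \neq I \subsetneq \{1,\dots,n\}$, let $B_I \cong \cM_{|I|} \times \cM_{n-|I|}$ be the boundary divisor where a node separates $z_0$ and $(z_i)_{i \in I}$ from the other marked points. We use the invariants of Ruan and Tian \cite[Theorems A, B and Proposition C]{ruan-tian}. In genus zero they are signed counts, hence integers on integral classes. Since the Poincar\'e pairing on $H$ is unimodular, \eqref{eq:omega} makes sense over $R$. The operations $\Omega_1$ are symmetric, $\Omega_1(a) = a \ast_q$, and the splitting and divisor axioms give
\begin{align}
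\label{eq:splitting}
\Omega_{[B_I]\gamma}(a_1,\dots,a_n) &= \Omega_{\gamma'}\big((a_i)_{i \notin I}\big) \circ \Omega_1\big((a_i)_{i \in I}\big) && \text{if } \gamma|_{B_I} = 1 \times \gamma', \\
\label{eq:divisor}
\Omega_1(c_1(M),a_1,\dots,a_n) &= q\partial_q\, \Omega_1(a_1,\dots,a_n) && \text{if all } a_i \in H.
\end{align}

We also need Kapranov's morphism $\kappa: \cM_n \to P = \bC P^{n-1}$ \cite{kapranov}. It contracts all components except the one containing $z_\infty$, and records $[z_1:\dots:z_n]$ in a coordinate with $z_0 = 0$ and $z_\infty = \infty$. If $h$ is the hyperplane class, then (see also \cite[Section 1.5]{kock})
\begin{equation} \label{eq:psi}
\kappa^* h = \psi = \sum_{I \ni 1} [B_I], \qquad \psi|_{B_I} = 1 \times \psi.
\end{equation}

\subsection{The big quantum connection}
Choose homogeneous integral classes $(b_\alpha)$ which form a basis of $H^{\mathrm{even}}$, and variables $s_\alpha$ of degree $2-|b_\alpha|$. For a multi-index $\mu$, write $s^{[\mu]} = \prod_\alpha s_\alpha^{\mu_\alpha}/\mu_\alpha!$, and let $b^\mu$ be the list containing $\mu_\alpha$ copies of each $b_\alpha$. Let $\cH$ be the graded module whose homogeneous elements are the series
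\[
\sum_{\mu,k} x_{\mu k}\, s^{[\mu]} t^k, \qquad x_{\mu k} \in H[q^{\pm 1}].
\]
Filter it by giving weight $1$ to $p$, weight $|\mu|$ to $s^{[\mu]}$, and weight $2$ to $t$. Each graded piece of $H[q^{\pm 1}]$ is a finitely generated free $R$-module, so this filtration is complete and separated in each degree.

For a homogeneous class $a = \sum_\alpha a_\alpha b_\alpha$ with $a_\alpha \in R[q^{\pm 1}]$, define filtration-preserving operators on $\cH$ by
\[
\partial_a = \sum_\alpha a_\alpha \partial_{s_\alpha}, \qquad
a \ast_s = \sum_\mu s^{[\mu]}\, \Omega_1(a,b^\mu), \qquad
\nabla_a = t\partial_a + a \ast_s.
\]
Extend $\nabla$ to $\cH$ as $tq\partial_q + c_1(M) \ast_s$. The usual flatness of the big quantum connection reads
\begin{equation} \label{eq:flat}
[\nabla_a,\nabla_b] = 0, \qquad [\nabla,\nabla_a] = t\,\nabla_{q\partial_q a}.
\end{equation}
Indeed, the operators $a \ast_s$ commute by the WDVV equation, and the derivative terms match by the symmetry of $\Omega_1$ and \eqref{eq:divisor}.

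\begin{proposition} \label{th:limit}
Put $D_i = \nabla_{e_i}$. The limits $E_i = \lim_l D_i^{p^l}$ exist on $\cH$. They descend to the quotient $H[q^{\pm 1}][[t]]$ obtained by setting $s = 0$, where they have the properties in Theorem \ref{th:main}(i).
\end{proposition}

\begin{proof}
By \eqref{eq:flat}, the $D_i$ generate a commutative ring of $(q,t)$-linear operators of degree zero. Let $\fa$ be the ideal of those which strictly raise the filtration. Since $D_i - (e_i \ast_q)$ raises the filtration, $\fa$ contains
\[
p, \qquad D_i^2 - D_i, \qquad D_iD_{i'} \;\; (i \neq i'), \qquad 1 - \textstyle\sum_i D_i.
\]
Because $p \in \fa$, a congruence $X \equiv Y$ mod $\fa$ implies $X^{p^l} \equiv Y^{p^l}$ mod $\fa^{l+1}$. Applied to $D_i^p \equiv D_i$, this shows that the limit exists, and that $E_i - D_i$ raises the filtration. Applied to $D_i^2 \equiv D_i$ and $D_iD_{i'} \equiv 0$, it shows that the $E_i$ are orthogonal projections. Then $1 - \sum_i E_i$ is a projection which raises the filtration, so it is zero.

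Drop the index $i$. By \eqref{eq:flat}, $[\nabla,D^n] = n\,t\,D^{n-1}\nabla_{q\partial_q e}$. This tends to zero along $n = p^l$, so $[\nabla,E] = 0$. For $f = s^{[\mu]}$ we have the Leibniz rule
\begin{equation} \label{eq:leibniz}
D^n(fx) = \sum_{k=0}^n \binom{n}{k} t^k\, (\partial_e^k f)\, D^{n-k}x.
\end{equation}
If $n = p^l$ and $k>0$, then $\binom{n}{k}t^k$ has weight $l - \mathrm{val}_p(k) + 2k > l$. Hence $E$ commutes with every $s^{[\mu]}$, and descends to $s = 0$. Finally, at $s = t = 0$, every positive power of $D$ reduces to $e \ast_q$.
\end{proof}

The next lemma identifies this limit with \eqref{eq:formula}.

\begin{lemma} \label{th:powers}
Write $T_{n,a} = \Omega_{\psi^a}(e,\dots,e)$, with $n$ entries. For $x \in H$ and $n \geq 1$,
\[
(D^n x)|_{s=0} = \sum_{a=0}^{n-1} t^{n-1-a}\, T_{n,a}\,x.
\]
\end{lemma}

\begin{proof}
Call the two sides $U_nx$ and $T_nx$, and put $U_0 = T_0 = 1$. Applying \eqref{eq:leibniz} to $D^nx = D^{n-1}(e \ast_s x)$ gives
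\begin{equation} \label{eq:recursion}
U_n = \sum_{i=1}^n \binom{n-1}{i-1} t^{i-1}\, U_{n-i}\, T_{i,0}.
\end{equation}
By \eqref{eq:splitting} and \eqref{eq:psi}, $T_{n,a} = \sum_{i=1}^{n-1} \binom{n-1}{i-1} T_{n-i,a-1} T_{i,0}$ for $a>0$; this is the genus zero topological recursion relation. So the $T_n$ also satisfy \eqref{eq:recursion}, with $a = 0$ providing the term $i = n$.
\end{proof}

\begin{remark}
Proposition \ref{th:limit} has a version over any commutative ring $R$ in which the order of the torsion subgroup of $H^*(M;\bZ)$ is invertible. Leave $p$ out of the filtration, and replace $X^{p^l}$ by an integer polynomial $f_l$ which is $0$ mod $X^l$ and $1$ mod $(X-1)^l$. Then $f_{l+1}-f_l$ and $f_l^2-f_l$ are divisible by $(X^2-X)^l$, and $f_l^{(k)}/k!$ is divisible by $(X^2-X)^{l-k}$ for $0<k \leq l$. These facts take the place of the $p$-adic estimates in the proof. This establishes \cite[Conjecture 1.1]{seidel} for such rings.
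\end{remark}

\section{The $p$-adic estimate}

Fix $e = e_i$, homogeneous integral classes $x,y$ of the same parity, and $k \geq 0$. For degree reasons, if $n>k$ then
\begin{equation} \label{eq:number}
\int_M (T_{n,n-1-k}\,x) \smile y = N_n\, q^{-j}, \qquad N_n \in R, \quad j = k + d - \tfrac12(|x|+|y|).
\end{equation}
We will show that $p^{\delta(j)}$ divides $N_n$ whenever $n$ is a sufficiently large power of $p$. We may assume that $\delta(j)>0$, which forces $j>d$ and $k>0$.

\subsection{A criterion for divisibility}
The symmetric group $G = S_n$ acts on $\cM_n$, on the universal curve $\cC \to \cM_n$, and on $P$, compatibly with $\kappa$. Let $o \in \cM_n$ be the curve $S = \bC \cup \{\infty\}$ with $z_0 = 0$, $z_\infty = \infty$ and $z_i = \zeta^i$ for $1 \leq i \leq n$, where $\zeta$ is a primitive $n$-th root of unity. It is fixed by the subgroup $\Gamma = \bZ/n$ of cyclic permutations, which acts on the fibre $S \subset \cC$ by rotations. Nodal curves are mapped by $\kappa$ to points with a zero or repeated coordinate, so $o$ is the only preimage of $\kappa(o)$.

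Put $m_l = \max(0,\lceil j/p^l \rceil - d)$ for $l \geq 0$. This sequence is nonincreasing and eventually zero. Take a faithful character $L$ of $\Gamma$, and form the representation
\[
V = \bigoplus_{l \geq 1} \big(L^{\otimes p^l}\big)^{\oplus (m_l - m_{l+1})},
\]
with unit sphere $S(V)$. It has two relevant properties. The subgroup of order $p^l$ fixes a subspace of complex dimension at most $m_l$; and the Euler class of $V$ is $p^{\delta(j)} c_1(L)^{m_1}$.

\begin{lemma} \label{th:criterion}
Let $n$ be a sufficiently large power of $p$, depending only on $j$ and $k$. Suppose that $\eta \in H^{2k}_G(P;R)$ has non-equivariant image $Nh^k$, and that its pullback to $H^{2k}_\Gamma(S(V);R)$ by the constant map to $\kappa(o)$ vanishes. Then $p^{\delta(j)}$ divides $N$.
\end{lemma}

\begin{proof}
By the projective bundle formula, $\eta = Nh^k + \sum_{i=1}^k \eta_i h^{k-i}$ with $\eta_i \in H^{2i}(BG;R)$, where $h$ is now the equivariant hyperplane class. Restrict to $\Gamma$ and the point $\kappa(o)$. Since $\Gamma$ acts faithfully on the corresponding line, $h$ becomes a generator $\xi$ of $H^2(B\Gamma;\bZ)$. Recall that $H^{2i}(B\Gamma;R) = (R/n)\,\xi^i$ for $i>0$. So $\eta_i$ becomes $\rho_i\xi^i$ for some $\rho_i \in R$, and $\eta$ becomes $(N + \sum_i \rho_i)\,\xi^k$. By the Gysin sequence, this is a multiple of the Euler class of $V$. For large $n$, it follows that $p^{\delta(j)}$ divides $N + \sum_i \rho_i$.

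Multiplication by $1+p$ on $\Gamma$ is induced by a conjugation in $G$, and conjugations act trivially on $H^*(BG;R)$. Therefore $((1+p)^i - 1)\rho_i \in nR$. For large $n$, this makes each of $\rho_1,\dots,\rho_k$ divisible by $p^{\delta(j)}$.
\end{proof}

The conjugation argument is classical in the theory of Steenrod powers \cite[Chapter VII]{steenrod-epstein}.

\subsection{The equivariant class}
We say that a subset of a manifold has codimension at least $c$ if it is covered by countably many smooth images of manifolds whose dimension is smaller by at least $c$ (negative $c$ are allowed). Fix a generic compatible almost complex structure $J$. For $c \geq 0$, let $\Delta[c] \subset M \times M$ consist of the pairs joined by a chain of non-constant $J$-holomorphic spheres, possibly empty, of total Chern number at most $c$. For $Z \subset M$, let $Z[c]$ consist of the points joined to $Z$ in this way.

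By monotonicity, $\Delta[0]$ is the diagonal and $Z[0] = Z$. For the same reason, it is enough to use chains of distinct simple spheres. Such chains, with $l \geq 1$ components, Chern number $c$ and two endpoints, form a manifold of dimension $2d+2c-2l$ \cite[Theorem 6.2.6]{mcduff-salamon}. Represent the Poincar\'e duals of $x$, $y$ and the $b_\alpha$ by pseudocycles in general position with respect to all the endpoint maps. Write $Z_x$, $Z_y$, $Z_\alpha$ for the closures of their images. If $Z$ is one of those, then
\begin{equation} \label{eq:codim}
\codim \Delta[c] \geq 2d - 2c + 2, \qquad \codim Z[c] \geq \codim Z - 2c + 2 \qquad (c>0).
\end{equation}

As in \cite{ruan-tian}, an inhomogeneous term $\nu$ is a smooth family of antilinear maps $T\cC \to TM$ over $\cC \times M$. It defines an equation
\begin{equation} \label{eq:dbar}
\bar\partial_J u = \nu(z,u(z))|_{TC}
\end{equation}
for maps $u$ from a fibre $C \subset \cC$, or from its normalization, to $M$. We use the standard transversality argument \cite[Chapter 3]{mcduff-salamon} in the following form.
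\begin{itemize}
\item[(T)] Consider solutions along whose graph $\nu$ can be varied freely, over some nonempty open subset of each component of the domain. For generic $\nu$, they form manifolds of the expected dimension, and evaluation at the special points is transverse to any prescribed countable collection of smooth maps.
\end{itemize}

Let $W$ be the Stiefel manifold of unitary $n$-frames in a vector space of large dimension. Permuting the frame vectors gives a free orientation-preserving $G$-action, and $H^{2k}((W \times P)/G;R) = H^{2k}_G(P;R)$. Take a generic $G$-equivariant family $(\nu_w)_{w \in W}$. As the action is free, equivariance imposes no condition near a given $w$, so (T) applies to all solutions.

Write $e = \sum_\alpha \lambda_\alpha q^{-|b_\alpha|/2} b_\alpha$ with $\lambda_\alpha \in R$. For each sequence $(\alpha_1,\dots,\alpha_n)$, take the space of $(w,C,u)$, where $C \in \cM_n$ is smooth and $u$ solves \eqref{eq:dbar} for $\nu_w$, with Chern number
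\[
c_1(u) = -j + \tfrac12\textstyle\sum_i |b_{\alpha_i}|.
\]
Form its fibre product with the pseudocycles for $x,b_{\alpha_1},\dots,b_{\alpha_n},y$ at the marked points, and give the result the weight $\lambda_{\alpha_1}\cdots\lambda_{\alpha_n}$. Let $X$ be the disjoint union over all sequences. It is an oriented manifold, and by \eqref{eq:number},
\[
\dim X = \dim W + 2(n-1) + 2d - 2j - |x| - |y| = \dim(W \times P) - 2k.
\]
The group $G$ acts freely on $X$. It preserves the weights, and also the orientation, because the $b_\alpha$ are even. The map $\pi = (w,\kappa(C)): X \to W \times P$ is equivariant.

By Gromov compactness, any sequence in $X$ has a subsequence with fixed $(\alpha_i)$ which converges to a curve with bubbles. The limit provides a point $(w,C) \in W \times \cM_n$, and a solution $u$ on the normalization of $C$. For each marked point or node $z$ of $C$, let $c_z \geq 0$ be the total Chern number of the bubbles there. Then
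\begin{align}
\label{eq:limit-1}
& u(z_i) \in Z_{\alpha_i}[c_{z_i}] \;\; (1 \leq i \leq n), \qquad c_1(u) + \textstyle\sum_z c_z \leq -j + \tfrac12 \sum_i |b_{\alpha_i}|, \\
\label{eq:limit-2}
& u(z_0) \in Z_x[c_{z_0}], \qquad u(z_\infty) \in Z_y[c_{z_\infty}], \qquad (u(z'),u(z'')) \in \Delta[c_z],
\end{align}
where $z',z''$ are the preimages of a node $z$. The inequality is strict if there is a bubble at any other point. The same description holds if the family $(\nu_w)$ itself varies in a convergent sequence.

\begin{lemma} \label{th:class}
The map $X/G \to (W \times P)/G$ is an $R$-linear combination of pseudocycles. Its Poincar\'e dual $\eta \in H^{2k}_G(P;R)$ has non-equivariant image $N_nh^k$.
\end{lemma}

\begin{proof}
If $C$ has $l$ nodes, then the triples $(w,C,u)$, with $u$ defined on the normalization, form a manifold of dimension
\[
\dim W + 2(n-1-l) + 2d(l+1) + 2c_1(u).
\]
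Impose \eqref{eq:limit-1} and \eqref{eq:limit-2}. By (T) and \eqref{eq:codim}, the dimension is then at most $\dim X - 2l$. This bound drops by a further $2$ if some $c_z$ is positive, if the inequality in \eqref{eq:limit-1} is strict, or if a marked point with $c_z = 0$ is mapped to the limit set of its pseudocycle. For a sequence with no convergent subsequence in $X$, either $l>0$ or one of these things happens. So the limit set of $\pi$ has dimension at most $\dim X - 2$. This is the pseudocycle condition, and it yields a homology class \cite{zinger}.

For generic $w$ and a generic linear $\bC P^k \subset P$, the submanifold $\{w\} \times \bC P^k$ is transverse to $\pi$ and misses all the degenerate limits. The intersection number counts solutions for $\nu_w$ whose domain lies in $\kappa^{-1}(\bC P^k)$. That cycle is dual to $\psi^{n-1-k}$ by \eqref{eq:psi}, so the weighted count is $N_n$, by the definition of the Gromov-Witten invariants.
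\end{proof}

\subsection{The symmetric curve}
Now restrict attention to the single curve $S$. Consider $\Gamma$-equivariant families $(\nu_v)_{v \in S(V)}$ of inhomogeneous terms on $S \times M$, supported in the annulus $\frac12 \leq |z| \leq 2$. This time, the action on the parameter space is not free.

\begin{lemma} \label{th:empty}
For a generic family of this kind, no solution $u: S \to M$ for any $\nu_v$ satisfies \eqref{eq:limit-1}, whatever the $\alpha_i$ and $c_z \geq 0$ may be.
\end{lemma}

\begin{proof}
We divide by the stabilizer, as one does for multiple covers, or for rotationally symmetric Floer trajectories in \cite{floer-hofer-salamon}. Suppose that $(v,u)$ has stabilizer $\Gamma' \subset \Gamma$ of order $p^l$, $l \geq 0$. Then $v$ lies in the unit sphere of $V^{\Gamma'}$. So $m_l>0$, and that sphere has dimension at most $2m_l - 1$. The map $u$ descends to a solution $\bar{u}$ on the sphere $S/\Gamma'$, which is smooth at $0$ and $\infty$ by removal of singularities, and has $c_1(\bar{u}) = c_1(u)/p^l$.

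We check that (T) applies to the pairs $(v,\bar{u})$. If $g \in \Gamma \setminus \Gamma'$ fixes $v$, then $u \circ g$ and $u$ are different solutions of the same equation. By unique continuation, they agree only on a closed nowhere dense set. Choose $z$ in the open annulus, outside all these sets. Then $\Gamma$ acts freely near $(v,z,u(z))$, and only the elements of $\Gamma'$ take that point into $\{v\} \times \mathrm{graph}(u)$. Equivariant variations supported near its orbit therefore give arbitrary variations along the graph of $\bar{u}$, over a small disc.

Put $r_i = \frac12|b_{\alpha_i}| - c_{z_i}$. By \eqref{eq:codim}, the condition on $u(z_i)$ has codimension at least $2r_i$. In each $\Gamma'$-orbit in $\{z_1,\dots,z_n\}$, pick one point with the largest $r_i$, and keep only the conditions at those points. Write $\sum'$ for the sum over them. Then \eqref{eq:limit-1} gives
\[
c_1(\bar{u}) - {\textstyle\sum'} r_i \;\leq\; p^{-l}\Big(c_1(u) - \sum_{i=1}^n r_i\Big) \;\leq\; -j/p^l.
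\]
The left hand side is an integer, so it is at most $-\lceil j/p^l \rceil$. The chosen points are distinct in $S/\Gamma'$. By (T), the pairs $(v,\bar{u})$ satisfying the chosen conditions are therefore covered by manifolds of dimension at most
\[
(2m_l - 1) + 2d + 2c_1(\bar{u}) - 2{\textstyle\sum'} r_i \;\leq\; 2\big(m_l + d - \lceil j/p^l \rceil\big) - 1 = -1.
\]
There are only countably many choices of discrete data, so a generic family excludes all of them.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:seidel}} \label{subsec:end}
Proposition \ref{th:limit} and Lemma \ref{th:powers} give the limit \eqref{eq:formula} and part (i) of Theorem \ref{th:main}. For (ii), take $n$ as in Lemma \ref{th:criterion}. Let $Y = S^{2k+1} \times S(V)$, where $\Gamma$ acts freely on the first factor by scalars, so that $H^{2k}(Y/\Gamma;R) = H^{2k}_\Gamma(S(V);R)$. If $W$ is large enough, the $G$-bundle $G \times_\Gamma Y \to Y/\Gamma$ is classified by an embedding $Y/\Gamma \to W/G$. Thus, $G \times_\Gamma Y$ is a $G$-invariant submanifold of $W$.

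Over $Y \times S \times M$, prescribe the inhomogeneous term by pulling back the family from Lemma \ref{th:empty}. Since $G$ acts freely, this extends to a $G$-equivariant family on $W \times \cC \times M$. There are then no solutions of \eqref{eq:dbar} satisfying \eqref{eq:limit-1} with $(w,C) \in Y \times \{o\}$. Now make the family generic by a small perturbation. By Gromov compactness, if the perturbation is small enough, the closure of $\pi(X)$ is disjoint from $Y \times \{\kappa(o)\}$. Hence the class $\eta$ from Lemma \ref{th:class} restricts to zero on $(Y \times \{\kappa(o)\})/\Gamma$. By Lemma \ref{th:criterion}, $p^{\delta(j)}$ divides $N_n$. Letting $n \to \infty$, and using unimodularity of the Poincar\'e pairing, we obtain (ii).

Finally, if $j > dp^m$, each of the first $m$ terms of \eqref{eq:delta} is positive, so $\delta(j) \geq m$. Since $k \leq j+d$ in \eqref{eq:number}, the reduction of $E_i$ mod $p^m$ has $t$-degree at most $dp^m + d$. Therefore the $E_i$ preserve $H[q^{\pm 1}]\lla t \rra$. By (i), their images form a graded $\nabla$-invariant splitting of that module, with the required reduction at $t = 0$. The splitting is canonical, because \eqref{eq:formula} involves only $e_i$ and the Gromov-Witten invariants of $M$. This proves Theorem \ref{th:seidel}. \qed

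\end{document}
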